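# A resolvent proof of the tensor product theorem for actions of Fell bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédos and Conti proved that two composable actions of Fell bundles on Hilbert bundles have a tensor product. We give a short proof of their theorem in full generality. The one substantial step, positivity of the inner product, follows from an explicit resolvent identity. The proof needs neither the matrix C\*-algebras of a Fell bundle nor the interior tensor product of Hilbert modules. We also show that the product is associative and that two comparison maps of Bédos and Conti are unitary.

## 1. The theorem

All groups are discrete, with unit $e$.

A *Fell bundle* $\mathcal B=(B_h)_{h\in H}$ is a family of Banach spaces with an associative bilinear product $B_h\times B_{h'}\to B_{hh'}$ and a conjugate-linear, antimultiplicative, isometric involution $B_h\to B_{h^{-1}}$. One requires $\|bb'\|\le\|b\|\|b'\|$, $\|b^*b\|=\|b\|^2$, and $b^*b\ge0$ in the C\*-algebra $B_e$.

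A *Hilbert $\mathcal B$-bundle* $\mathcal X=(X_h)_{h\in H}$ is a family of complex vector spaces with bilinear products $X_h\times B_{h'}\to X_{hh'}$ and sesquilinear maps $\langle\cdot,\cdot\rangle:X_h\times X_{h'}\to B_{h^{-1}h'}$, linear in the second variable, such that:

- **(H1)** $\langle x,x'b\rangle=\langle x,x'\rangle b$ and $\langle x,x'\rangle^*=\langle x',x\rangle$;
- **(H2)** $\langle x,x\rangle\ge0$ in $B_e$;
- **(H3)** $\|x\|=\|\langle x,x\rangle\|^{1/2}$ is a complete norm on each $X_h$.

The vectors $(xb)b'$ and $x(bb')$ have the same inner product with every vector, so they are equal. Thus each $X_h$ is a Hilbert $B_e$-module.

Let $\mathcal A$ be a Fell bundle over $G$ and $\varphi:G\to H$ a homomorphism. An *$(\mathcal A,\varphi)$-action* $\rho$ on $\mathcal X$ consists of bilinear maps $A_g\times X_h\to X_{\varphi(g)h}$, $(a,x)\mapsto\rho(a)x$, such that:

- **(A)** $\rho(aa')=\rho(a)\rho(a')$, $\ \langle\rho(a)x,x'\rangle=\langle x,\rho(a^*)x'\rangle$, and $(\rho(a)x)b=\rho(a)(xb)$.

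These are Definitions 2.2 and 2.4 of [BC2]. The following is the main theorem of that paper.

**Theorem 1** (Bédos–Conti [BC2, Theorem 4.14]). *Let $\mathcal A,\mathcal B,\mathcal C$ be Fell bundles over $G,H,K$, and let $\varphi:G\to H$ and $\psi:H\to K$ be homomorphisms. Let $\rho$ be an $(\mathcal A,\varphi)$-action on a Hilbert $\mathcal B$-bundle $\mathcal X$, and $\sigma$ a $(\mathcal B,\psi)$-action on a Hilbert $\mathcal C$-bundle $\mathcal Y$.*

*Then there are a Hilbert $\mathcal C$-bundle $\mathcal X\boxtimes_\sigma\mathcal Y=(W_r)_{r\in K}$ and an $(\mathcal A,\psi\circ\varphi)$-action $\rho\boxtimes\sigma$ on it with the following properties. Each $W_r$ is the closed span of elements $x\otimes y$, where $x\in X_h$, $y\in Y_k$ and $\psi(h)k=r$. For $a\in\mathcal A$ and $c\in\mathcal C$,*

$$
\begin{aligned}
(x\otimes y)c&=x\otimes yc,\\
\langle x\otimes y,\,x'\otimes y'\rangle&=\langle y,\sigma(\langle x,x'\rangle)y'\rangle,\\
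(\rho\boxtimes\sigma)(a)(x\otimes y)&=\rho(a)x\otimes y .
\end{aligned}\tag{1}
$$

No unitality, saturation, fullness, separability or nondegeneracy is assumed.

## 2. Previous proofs, and what is new

For trivial groups, Theorem 1 is the classical interior tensor product, which goes back to Rieffel [Ri]. The standard proof shows that the Gram matrix $[\langle x_i,x_j\rangle]$ is positive in the C\*-algebra $M_n(B)$ and then applies $\sigma$ [La, Chapter 4]. Skeide's variant [Sk, §5] also passes through matrix algebras. Abadie and Ferraro constructed the tensor product of equivalence bundles over a locally compact group [AF, §5].

The only proof of Theorem 1 that I know of is the one in [BC2], which adapts their method. It has three ingredients.

1. **Two rounds of completion.** One forms the classical interior tensor product of each pair of fibres, and extends both actions and the pairing between different fibres to these spaces. One then takes sums, separates and completes again.
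2. **Matrix C\*-algebras.** The matrices $[b_{ij}]$ with $b_{ij}\in B_{h_i^{-1}h_j}$ are shown to form a C\*-algebra [AF, Lemma 2.8]. Gram matrices are shown to be positive in it [BC1, Lemma 3.8]. Positivity is then transported by a representation of this algebra [BC2, Remark 2.8 and Lemma 4.3]. Ferraro [Fe] uses the same algebras to prove positivity for induced representations.
3. **A matrix inequality.** The left action is bounded by means of $[\langle\rho(a)x_i,\rho(a)x_j\rangle]\le\|a\|^2[\langle x_i,x_j\rangle]$. See [BC1, Lemma 5.5] and [BC2, Lemmas 2.7, 4.2 and 4.3].

The proof below uses none of these. Ingredients 1 and 3 are removed by standard devices: tensor over $\mathbb C$, and take a square root of $\|a\|^2-a^*a$.

The new point is the removal of ingredient 2. In Lemma 2 we write down the resolvent of the operator that has to be positive. There is then no algebra of matrices over $\mathcal B$ to represent faithfully, to norm, or to prove complete. No approximation or continuity of $\sigma$ is needed for this step either. The identity we use adapts the familiar formula, known as Jacobson's lemma, showing that $ab$ and $ba$ have the same nonzero spectrum. To my knowledge it has not been used for this theorem before.

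Beyond elementary C\*-algebra theory, we use two basic facts about modules over a single C\*-algebra.

- **(F1)** On a semi-inner-product module, $\|z\|=\|\langle z,z\rangle\|^{1/2}$ is a seminorm and $\|\langle z,z'\rangle\|\le\|z\|\|z'\|$ [La, Proposition 1.1].
- **(F2)** The adjointable operators on a Hilbert module form a C\*-algebra. A self-adjoint element $T$ of it is positive if and only if $\langle v,Tv\rangle\ge0$ for all $v$ [La, Chapter 1 and Lemma 4.1].

The "if" in (F2) takes one line: the negative part $T_-$ satisfies $0\le\langle T_-v,TT_-v\rangle=-\langle T_-^{3/2}v,T_-^{3/2}v\rangle$ for all $v$, so $T_-=0$.

Section 3 is the entire proof. Section 4 contains complements that sharpen Theorems 4.12 and 5.1 of [BC2].

## 3. The proof

**Lemma 2.** *Let $r\in K$, and let $x_i\in X_{h_i}$ and $y_i\in Y_{k_i}$, where $\psi(h_i)k_i=r$ for $i=1,\dots,n$. Then*
$$\sum_{i,j}\langle y_i,\sigma(\langle x_i,x_j\rangle)y_j\rangle\ge0\quad\text{in }C_e .$$

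*Proof.* If $b_{ij}\in B_{h_i^{-1}h_j}$, then $\sigma(b_{ij})$ maps $Y_{k_j}$ into $Y_{k_i}$. So $[\sigma(b_{ij})]$ is an operator on the Hilbert $C_e$-module $Y_{k_1}\oplus\dots\oplus Y_{k_n}$, with adjoint $[\sigma(b_{ji}^*)]$. In particular,
$$M=[\sigma(\langle x_i,x_j\rangle)]$$
is self-adjoint. It suffices to show that $M\ge0$, that is, that $M+t$ is invertible for each $t>0$.

The formula $Sv=\sum_l x_l\langle x_l,v\rangle$ defines an operator on each fibre $X_h$. It is positive by (F2), since
$$\langle v,Sv'\rangle=\sum_l\langle x_l,v\rangle^*\langle x_l,v'\rangle=\langle Sv,v'\rangle .$$
Hence we can solve $(S+t)v_j=x_j$ with $v_j\in X_{h_j}$. Taking the inner product with $x_i$ gives
$$\sum_l\langle x_i,x_l\rangle\langle x_l,v_j\rangle+t\langle x_i,v_j\rangle=\langle x_i,x_j\rangle .$$
Apply $\sigma$ and put $N=[\sigma(\langle x_i,v_j\rangle)]$. We get $(M+t)N=M$, and therefore
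$$(M+t)(1-N)=t .\tag{2}$$
Thus $M+t$ has a right inverse. Being self-adjoint, it is invertible. ∎

**Proof of Theorem 1.**

*Step 1: the operations.* Let
$$V_r=\bigoplus_{\psi(h)k=r}X_h\otimes_{\mathbb C}Y_k,$$
where the direct sum and the tensor products are algebraic. Write $az$ for $(\rho\boxtimes\sigma)(a)z$.

Each right-hand side of (1) is linear or conjugate-linear in each variable. So (1) defines bilinear maps $V_r\times C_s\to V_{rs}$ and $A_g\times V_r\to V_{\psi(\varphi(g))r}$, and sesquilinear maps $V_r\times V_{r'}\to C_{r^{-1}r'}$. The last degree is correct because $k^{-1}\psi(h^{-1}h')k'=r^{-1}r'$.

The algebraic axioms need only be checked on elementary tensors. The two identities in (H1) read
$$\langle y,\sigma(b)(y'c)\rangle=\langle y,\sigma(b)y'\rangle c,\qquad \langle y,\sigma(b)y'\rangle^*=\langle y',\sigma(b^*)y\rangle,$$
with $b=\langle x,x'\rangle$, and these hold in $\mathcal Y$. The first two identities in (A) are inherited from $\rho$. The third holds because $a$ and $c$ act on different factors. The identity $(zc)c'=z(cc')$ is inherited from $\mathcal Y$.

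Axiom (H2) is Lemma 2. So each $V_r$ is a semi-inner-product $C_e$-module, and (F1) applies to it.

*Step 2: the bounds.* For $z\in V_r$, $z'\in V_{r'}$, $c\in\mathcal C$ and $a\in\mathcal A$, we claim that
$$\|zc\|\le\|z\|\|c\|,\qquad\|\langle z,z'\rangle\|\le\|z\|\|z'\|,\qquad\|az\|\le\|a\|\|z\| .\tag{3}$$

The first two are proved as in [AF, Lemma 2.7] and [BC2, §4.1]. The first follows from $\langle zc,zc\rangle=c^*\langle z,z\rangle c$. For the second, take $c=\langle z,z'\rangle$. Then $zc$ and $z'$ both lie in $V_{r'}$, so (F1) gives
$$\|c\|^2=\|\langle z',zc\rangle\|\le\|z'\|\|z\|\|c\| .$$

For the third, adjoin a new unit to $A_e$ and let it act as the identity on $V_r$. Put $d=(\|a\|^2-a^*a)^{1/2}$ in this unitization. By (A) and (H2),
$$\|a\|^2\langle z,z\rangle-\langle az,az\rangle=\langle z,d^2z\rangle=\langle dz,dz\rangle\ge0 .$$

*Step 3: completion.* Let $W_r$ be the completion of $V_r/\{z:\|z\|=0\}$, and write $x\otimes y$ also for the image of an elementary tensor. These elements span a dense subspace. By (3), all three operations descend to the quotients and extend continuously to the completions. Properties (H1), (H2), (A) and the equality $\|z\|^2=\|\langle z,z\rangle\|$ persist by continuity. The last of these gives (H3). ∎

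**Remark.** Here is where (2) comes from. For an ordinary Hilbert $B$-module $X$, let $T:B^n\to X$ send $(b_i)$ to $\sum x_ib_i$. Then $T^*T$ is the Gram matrix, $TT^*=S$ is the operator familiar from frame theory [FL], and Jacobson's formula reads
$$t(T^*T+t)^{-1}=1-T^*(TT^*+t)^{-1}T .$$
Written entry by entry, this formula inverts $S+t$ on only one vector at a time. It therefore makes sense when the $x_i$ lie in different fibres. It is also an algebraic identity, so it survives the application of $\sigma$.

## 4. Uniqueness and complements

A *unitary* between Hilbert bundles is a family of linear bijections between corresponding fibres that preserves inner products and right actions. We use the following standard observation.

**Lemma 3.** *Let $(w_\lambda)$ and $(w'_\lambda)$ be families in two Hilbert $\mathcal C$-bundles, each spanning a dense subspace of every fibre. Suppose that $w_\lambda$ and $w'_\lambda$ have the same degree and that $\langle w_\lambda,w_\mu\rangle=\langle w'_\lambda,w'_\mu\rangle$ for all $\lambda,\mu$. Then $w_\lambda\mapsto w'_\lambda$ extends to a unitary $U$. If $U$ intertwines two actions on the vectors $w_\lambda$, it intertwines them everywhere.*

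*Proof.* Corresponding linear combinations in a fibre have the same norm. So the map extends to surjective linear isometries of the fibres. The proof of (3) applies to any Hilbert bundle and any action, so all the operations are continuous. Hence $U$ preserves inner products, and the last assertion holds. Finally,
$$\langle Uv,U(wc)\rangle=\langle v,w\rangle c=\langle Uv,(Uw)c\rangle$$
for all $v$, so $U(wc)=(Uw)c$. ∎

In particular, Theorem 1 determines the bundle and the action up to a canonical unitary. Our construction therefore agrees with both constructions in [BC2], those of Theorems 4.4 and 4.14.

### 4.1 Associativity

The next statement settles the associativity question in [BC2, §7].

**Corollary 4.** *Let $\mathcal D$ be a Fell bundle over a group $L$, let $\chi:K\to L$ be a homomorphism, and let $\tau$ be a $(\mathcal C,\chi)$-action on a Hilbert $\mathcal D$-bundle $\mathcal Z$. Then $(x\otimes y)\otimes z\mapsto x\otimes(y\otimes z)$ defines a unitary equivalence*
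$$(\rho\boxtimes\sigma)\boxtimes\tau\cong\rho\boxtimes(\sigma\boxtimes\tau).$$

*Proof.* The map $(x,y)\mapsto x\otimes y$ is bilinear, and $\|x\otimes y\|\le\|x\|\|y\|$ by (1) and (3). So the triple tensors span dense subspaces of the fibres on both sides. For $x,y,z$ of degrees $h,k,l$, both triple tensors have degree $\chi(\psi(h)k)l$. On both sides the inner product is
$$\big\langle z,\tau\big(\langle y,\sigma(\langle x,x'\rangle)y'\rangle\big)z'\big\rangle,$$
and $a\in\mathcal A$ replaces $x$ by $\rho(a)x$. Apply Lemma 3. ∎

### 4.2 Cross-sectional correspondences

Regard the fibres of $\mathcal B$ as subspaces of the full cross-sectional algebra $C^*(\mathcal B)$. For $x\in X_h$, let $[x]$ be the section with value $x$ at $h$ and $0$ elsewhere. The $C^*(\mathcal A)$–$C^*(\mathcal B)$ correspondence $\mathcal X\rtimes\mathcal B$ of [BC2, §5.1] is the completed span of these sections, with
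$$\langle[x],[x']\rangle=\langle x,x'\rangle,\qquad[x]b=[xb],\qquad a[x]=[\rho(a)x].$$

Theorem 5.1 of [BC2] gives an isometric morphism of correspondences
$$\Xi:(\mathcal X\rtimes\mathcal B)\otimes_{C^*(\mathcal B)}(\mathcal Y\rtimes\mathcal C)\to(\mathcal X\boxtimes_\sigma\mathcal Y)\rtimes\mathcal C,\qquad[x]\otimes[y]\mapsto[x\otimes y].$$
The authors consider it unlikely that $\Xi$ is surjective in general. For equivalence bundles, the corresponding isomorphism is proved in [AF, §5].

**Corollary 5.** *The map $\Xi$ is always a unitary isomorphism of correspondences.*

*Proof.* The vectors $[x]\otimes[y]$ span a dense subspace of the domain. The vectors $[x\otimes y]$ span a dense subspace of the target, because $w\mapsto[w]$ is contractive on each $W_r$. Both families have inner products $\langle y,\sigma(\langle x,x'\rangle)y'\rangle$, and in both $a\in\mathcal A$ replaces $x$ by $\rho(a)x$. Lemma 3, over the trivial group, gives a unitary intertwining the actions of $\mathcal A$, and hence those of $C^*(\mathcal A)$. ∎

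### 4.3 Dynamical systems

Let $(A,G,\alpha)$ be a unital C\*-dynamical system, with its Fell bundle $(A\times\{g\})_{g\in G}$. An *equivariant representation* $(\varrho,v)$ on a Hilbert $A$-module $X$ consists of a representation $\varrho$ of $A$ by adjointable operators and a representation $v$ of $G$ by invertible linear isometries, such that
$$v_g\varrho(a)=\varrho(\alpha_g(a))v_g,\qquad\langle v_gx,v_gx'\rangle=\alpha_g(\langle x,x'\rangle),\qquad v_g(xa)=(v_gx)\alpha_g(a).$$

As in [BC2, §4.2], it gives a Hilbert bundle $(X\times\{h\})_{h\in G}$ and an action $\rho_{(\varrho,v)}$:
$$
\begin{aligned}
(x,h)(a,g)&=(x\alpha_h(a),hg),\\
\langle(x,h),(x',h')\rangle&=(\alpha_h^{-1}(\langle x,x'\rangle),h^{-1}h'),\\
\rho_{(\varrho,v)}(a,g)(x,h)&=(\varrho(a)v_gx,gh).
\end{aligned}
$$
If $(\varsigma,w)$ is another equivariant representation, on $Y$, their tensor product is $(\varrho\otimes1,v\otimes w)$ on $X\otimes_\varsigma Y$. Theorem 4.12 of [BC2] embeds its action into a cocycle perturbation of $\rho_{(\varrho,v)}\boxtimes\rho_{(\varsigma,w)}$. In fact the actions are equivalent, with no perturbation.

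**Corollary 6.** *The map $U:(x,h)\otimes(y,k)\mapsto(x\otimes w_hy,\,hk)$ defines a unitary equivalence*
$$\rho_{(\varrho,v)}\boxtimes\rho_{(\varsigma,w)}\cong\rho_{(\varrho\otimes1,\,v\otimes w)} .$$

*Proof.* Corresponding vectors have the same degree, and both families span dense subspaces of the fibres. The $A$-component of the inner product of $(x,h)\otimes(y,k)$ with $(x',h')\otimes(y',k')$ is
$$\alpha_k^{-1}\big(\langle y,\varsigma(\alpha_h^{-1}(\langle x,x'\rangle))w_{h^{-1}h'}y'\rangle\big)=\alpha_{hk}^{-1}\big(\langle w_hy,\varsigma(\langle x,x'\rangle)w_{h'}y'\rangle\big).$$
The right-hand side is the $A$-component of the inner product of their images. Acting by $(a,g)$ either before or after applying $U$ gives $(\varrho(a)v_gx\otimes w_{gh}y,\,ghk)$. Apply Lemma 3. ∎

This contains [BC2, Theorem 4.12]. The cocycle used there sends $(x,h)\otimes(y,k)$ to $(x,g^{-1}h)\otimes(w_{h^{-1}gh}y,\,h^{-1}ghk)$. These two vectors have the same image under $U$, so the cocycle is the identity. Each of the embeddings $(x\otimes y,r)\mapsto(x,h)\otimes(w_{h^{-1}}y,\,h^{-1}r)$ used there equals $U^{-1}$.

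## References

[AF] F. Abadie and D. Ferraro, *Equivalence of Fell bundles over groups*, J. Operator Theory 81 (2019); arXiv:1711.02577.

[BC1] E. Bédos and R. Conti, *Actions of Fell bundles*, the predecessor of [BC2]. Lemma numbers are as quoted in [BC2].

[BC2] E. Bédos and R. Conti, *Actions of Fell bundles, II: tensor products and Fourier–Stieltjes algebras*, arXiv preprint, October 2026.

[Fe] D. Ferraro, *Induction, absorption and weak containment of \*-representations of Banach \*-algebraic bundles*, arXiv:2009.01064.

[FL] M. Frank and D. R. Larson, *Frames in Hilbert C\*-modules and C\*-algebras*, J. Operator Theory 48 (2002), 273–314.

[La] E. C. Lance, *Hilbert C\*-modules: A Toolkit for Operator Algebraists*, London Math. Soc. Lecture Note Series 210, Cambridge University Press, 1995.

[Ri] M. A. Rieffel, *Induced representations of C\*-algebras*, Advances in Math. 13 (1974), 176–257.

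[Sk] M. Skeide, *Hilbert modules—square roots of positive maps*, arXiv:1007.0113.
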